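# The exact minimax regret of isotonic subgroup selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller, Reeve, Cannings and Samworth determined the minimax regret of isotonic subgroup selection up to poly-logarithmic factors. We determine it up to constants, in every dimension, both in expectation and at every confidence level. In dimension $d\ge2$, a tuning-free procedure attains the rate under weaker assumptions than theirs, and for the uniform design we find the exact asymptotic constant. In dimension one, their iterated logarithm can be removed when the growth parameters are known, but is necessary for adaptation. For design densities bounded above and below, the tuning-free procedure is also nearly optimal for each individual monotone regression function.

## 1. Setting and previous results

We observe $n$ independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$. A model $P$ specifies the law $\mu$ of $X$, the regression function $\eta$ at every point of $\mathbb R^d$, and the noise law. Write $\preceq$ for the coordinatewise order, $\mathbf 1=(1,\dots,1)$, $|\cdot|$ for volume, and $\log_+x=\log(x\vee e)$.

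The class $\mathcal P_{\rm Mon}$ contains the models in which $\eta$ is increasing and $Y-\eta(X)$ is sub-Gaussian with variance parameter $\sigma^2$ given $X$. Fix a threshold $\tau$ and put $U_t=\{\eta\ge\tau+t\}$. A *procedure* outputs a set $\hat A$, possibly using auxiliary randomness. It is *valid* over a class if $\mathbb P(\hat A\subseteq U_0)\ge1-\alpha$ throughout that class. Its *regret* is
$$R=\mu(U_0\setminus\hat A).$$

For $\theta>1$ and $\gamma,\lambda>0$, let $\mathcal P=\mathcal P(\theta,\gamma,\lambda)$ contain the models in $\mathcal P_{\rm Mon}$ such that, for all $x\in U_0\cap\operatorname{supp}\mu$ and $r\in(0,1]$,
$$\theta^{-1}r^d\le\mu(x+[-r,r]^d)\le\theta(2r)^d,\qquad \eta(x+r\mathbf 1)\ge\tau+\lambda r^\gamma. \tag{1}$$
This is the class studied in [1]. Throughout,
$$N=n\lambda^2/\sigma^2,\qquad b=2\gamma+d.$$

The main result of [1] (Theorem 15 and Corollary 16, arXiv numbering) is that their procedure ISS, which is valid over $\mathcal P_{\rm Mon}$, satisfies on $\mathcal P$
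$$\mathbb ER\lesssim\Big(\frac{\log_+(N\log_+n/\alpha)}{N}\Big)^{1/b}+\Big(\frac{\log_+n}{n}\Big)^{1/d}. \tag{2}$$
With probability $1-\delta$, the regret obeys the same bound with $\alpha\wedge\delta$ in place of $\alpha$ and $\log_+(n/\delta)$ in the last numerator. For $d=1$, their Theorem 11 gives
$$\mathbb ER\lesssim\Big(\frac{\log_+(\log_+n/\alpha)}{N}\Big)^{1/b}+\frac1n. \tag{3}$$
Their minimax lower bound (Theorem 17) has order
$$1\wedge\big\{(\log(1/\alpha)/N)^{1/b}+n^{-1/d}\big\}.$$
I know of no later improvement of these bounds; see [2] for a recent account.

Related results concern other classes or losses. A lower bound involving $\log(n/\alpha)$ is known for subgroup selection over Hölder classes [3]. Multiscale confidence bands for monotone functions are studied in [4, 5]; those of [5] adapt in width to the number of relevant coordinates. An exact constant for estimating a monotone support boundary in Hausdorff distance is given in [6].

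## 2. New results

Our upper bounds hold on a larger class. For $K\ge1$, let $\mathcal Q=\mathcal Q(K,\gamma,\lambda)$ contain the models in $\mathcal P_{\rm Mon}$ that satisfy (M) and, if $d\ge2$, also (D):

- **(M)** $\mu(U_0\setminus U_{\lambda r^\gamma})\le Kr$ for all $r\in(0,1]$.
- **(D)** Up to a $\mu$-null set, $U_0$ is covered by at most $K$ cubes $k+[0,1)^d$ with $k\in\mathbb Z^d$. Moreover $\mu(Q\cap U_0)\le K|Q|$ for every cube $Q$ of side at most 1.

No lower bound on the density and no pointwise growth condition is imposed. Lemma 5 shows that $\mathcal P\subseteq\mathcal Q$ for some $K=K(d,\theta)$.

Put $\ell_1=\log(1/\alpha)$ and $\ell_d=\log_+(N/\alpha)$ for $d\ge2$. Define
$$\rho=\Big(\frac{\ell_d}{N}\Big)^{1/b}+n^{-1/d},\qquad 
\rho(\delta)=\rho+\Big(\frac{\log(1/\delta)}N\Big)^{1/(2\gamma+1)}+\frac{\log(1/\delta)}n .$$

**Theorem 1 (exact order).** Let $d,n\ge1$ and $\alpha\in(0,1/4]$.

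(a) There is a procedure, valid over $\mathcal P_{\rm Mon}$, such that for all $P\in\mathcal Q$ and $\delta\in(0,1/4]$,
$$\mathbb P\{R>C\rho(\delta)\}\le\delta,\qquad \mathbb ER\le C\rho,$$
where $C=C(d,K)$. For $d\ge2$ it uses only $\tau,\sigma,\alpha$. For $d=1$ it also uses $\gamma,\lambda$.

(b) There is $c=c(d,\theta)>0$ such that every procedure valid over $\mathcal P$ satisfies, for all $\delta\in(0,1/4]$,
$$\sup_{\mathcal P}\mathbb P\{R\ge c(1\wedge\rho(\delta))\}>\delta,\qquad \sup_{\mathcal P}\mathbb ER\ge c(1\wedge\rho).$$

Thus, for $d\ge2$, the factor $\log N$ in (2) is necessary, and the other logarithms of $n$ are not. In particular, ISS has the right order in expectation when all parameters except $n$ are fixed.

The tail bound improves by a power of $n$. For fixed parameters and $d\ge2$, our regret remains $O((\log n/n)^{1/b})$ even at $\delta=\exp(-n^{(d-1)/b})$. Theorem 1 also identifies the minimax quantiles in the sense of [7].

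To state the exact constant, let $\Phi$ be the set of increasing $\varphi:\mathbb R^d\to\mathbb R$ with $\varphi(x+t\mathbf 1)=\varphi(x)+t$. These functions are 1-Lipschitz in the supremum norm. For $y\in\mathbb R^{d-1}$, put $\bar y=(y,0)$. The zero of $\varphi$ on the line $\bar y+\mathbb R\mathbf 1$ is $z_\varphi(y)=\bar y-\varphi(\bar y)\mathbf 1$. For almost every $y$, the gradient $\nu(y)=\nabla\varphi(\bar y)$ exists and is a probability vector. Set
$$\psi_\varphi(y)=\Big(\prod_{i=1}^d\nu_i(y)\Big)^{1/b},\qquad 
\mathsf C_{d,\gamma}=\sup_{\varphi\in\Phi}\int_{\{y:\,z_\varphi(y)\in[0,1]^d\}}\psi_\varphi(y)\,dy .$$
The domain of integration lies in $[-1,1]^{d-1}$, so $\mathsf C_{d,\gamma}<\infty$. Affine functions show that $\mathsf C_{d,\gamma}>0$.

**Theorem 2 (exact constant).** Fix $d\ge2$, $\gamma,\lambda,\sigma>0$ and $\alpha\in(0,1)$. Let $\mathcal P_{\rm unif}$ contain the models in $\mathcal P$ with $\mu$ uniform on $[0,1]^d$. As $n\to\infty$,
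$$\inf_{\hat A}\sup_{\mathcal P_{\rm unif}}\mathbb ER\sim(1-\alpha)\,\mathsf C_{d,\gamma}\Big(\frac{2(d-1)\Gamma(2\gamma+d)}{\Gamma(2\gamma+1)}\cdot\frac{\log n}{N}\Big)^{1/b}.$$
The infimum may be taken over procedures valid over $\mathcal P_{\rm unif}$ or over those valid over $\mathcal P_{\rm Mon}$.

For $d=2$ we have $\nu_1\nu_2\le1/4$, and $\varphi(x)=(x_1+x_2-1)/2$ shows that $\mathsf C_{2,\gamma}=2\cdot4^{-1/b}$. The minimax regret is then asymptotic to
$$2(1-\alpha)\Big(\frac{(2\gamma+1)\sigma^2\log n}{2n\lambda^2}\Big)^{1/(2\gamma+2)}.$$
I do not have a closed form for $d\ge3$. The procedure behind Theorem 2 uses $\gamma$ and $\lambda$, and it obtains the factor $1-\alpha$ by randomisation.

**Theorem 3 (price of adaptation).** Let $d=1$, and fix $\theta,\lambda,\sigma$ and $0<\gamma_-<\gamma_+$. For all large $n$ the following holds. If a procedure is valid at a level $\alpha\le1/4$ over all the classes $\mathcal P(\theta,\gamma,\lambda)$ with $\gamma\in[\gamma_-,\gamma_+]$, then for some such $\gamma$,
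$$\sup_{\mathcal P(\theta,\gamma,\lambda)}\mathbb ER\ge\frac1{64}\Big(\frac{\log\log N}{N}\Big)^{1/(2\gamma+1)}.$$

So the iterated logarithm in (3) is exactly the cost of not knowing $\gamma$.

**Theorem 4 (individual regression functions).** Let $\mu$ be a law on $[0,1]^d$ with density between $1/\theta$ and $\theta$. Let $n\ge3$ and $\alpha\le1/4$, and let $\hat A$ be the tuning-free procedure of Section 3.

(a) There is $c=c(d,\theta)>0$ with the following property. Let $\eta$ be any increasing function and let the noise be $\mathcal N(0,\sigma^2)$. Let $\tilde A$ be any procedure valid over $\mathcal P_{\rm Mon}$ that uses $1\le n_0\le cn/\log^{d+1}n$ observations; it may be tailored to $(\eta,\mu)$. Then
$$\mathbb ER(\hat A)\le8\,\mathbb ER(\tilde A)+1/n .$$

(b) If $P\in\mathcal P_{\rm Mon}$ satisfies (M) and $\eta$ depends only on an unknown set of $d_0\ge1$ coordinates, then
$$\mathbb ER(\hat A)\le C\big(\log(n/\alpha)/n\big)^{1/(2\gamma+d_0)},\qquad C=C(d,\theta,K,\gamma,\lambda/\sigma).$$

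**Sources of ideas.** Antichain constructions and fixed-sequence testing are used for this problem in [1]. Scale-dependent critical values follow [4, 5]. Counting dyadic trees is standard in level-set estimation [8].

**Conventions.** Replacing $Y$ by $(Y-\tau)/\sigma$, we take $\tau=0$, $\sigma=1$ and $N=n\lambda^2$. Grid cubes are half-open. A *diagonal* of a grid is a maximal family of cubes, or of lattice points, that are translates of one another along $\mathbf 1$. A $q\times\dots\times q$ grid has at most $dq^{d-1}$ diagonals.

## 3. The upper bound for $d\ge2$

**Lemma 5.** For every $d\ge1$ there is $K=K(d,\theta)$ with $\mathcal P\subseteq\mathcal Q$.

*Proof.* Let $S=U_0\cap\operatorname{supp}\mu$. By (1), a subset of $S$ with pairwise supremum distances above 1 has at most $2^d\theta$ points. Hence $S$ meets at most $6^d\theta$ unit lattice cubes. A cube of side $r\le1$ that meets $S$ has mass at most $\theta(2r)^d$. This proves (D).

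The set $S$ meets at most $6^d\theta\, d(3/r)^{d-1}$ diagonals of the grid of mesh $r$. On each, take a point $x\in S$ in the lowest cube meeting $S$. Every cube at least two steps higher lies above $x+r\mathbf 1$, and hence in $U_{\lambda r^\gamma}$. Each diagonal therefore contributes at most $2\theta(2r)^d$ to the mass in (M). ∎

### The procedure

A *box* is a set
$$B=\prod_{i=1}^d[k_i2^{-j_i},(k_i+1)2^{-j_i}),\qquad k_i\in\mathbb Z,\quad j_i\in\{0,1,\dots\},\quad |B|\ge1/n.$$
Let $B^-,B^+$ be its lowest and highest corners and $n_B$ the number of $X_i\in B$. Put $w_B=2^{-d}|B|n_B/n$. The box *passes* if $n_B\ge1$ and
$$\sum_{X_i\in B}Y_i\ge\sqrt{2n_B\log\frac1{\alpha w_B}} .$$
Output
$$\hat A=\{x:x\succeq B^+\text{ for some passing }B\}.$$
Each observation lies in at most $(1+\log_2n)^d$ boxes, so all the sums can be computed with $O(n\log^dn)$ updates.

If $\hat A\not\subseteq U_0$, then some box on which $\eta<0$ passes. Given the covariates, such a box passes with probability at most $\alpha w_B$. Since $\sum_Bw_B\le2^{-d}\sum_{j_1,\dots,j_d\ge0}2^{-\sum j_i}=1$, the procedure is valid over $\mathcal P_{\rm Mon}$.

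### Power

Fix $\Delta>0$ and put $\kappa=n(1\wedge\Delta^2)$. Call a box $B$ *heavy* if $B\subseteq U_\Delta$, $\mu(B)>0$ and
$$n\mu(B)\Delta^2\ge16\log\frac{2^{d+1}}{\alpha|B|\mu(B)} .$$

**Lemma 6.** For a fixed family of disjoint heavy boxes with union $F$, the probability that none passes is at most $e^{-\kappa\mu(F)/32}$.

*Proof.* Condition on the covariates and put $a=(1\wedge\Delta^2)/8$. If $n_B\ge n\mu(B)/2$, the critical value is at most $n_B\Delta/2$, so $B$ fails with probability at most $e^{-an_B}$. In all cases, therefore, it fails with probability at most $\exp\{-a(n_B-n\mu(B)/2)\}$.

The tests are conditionally independent, and $\sum_B n_B\sim\mathrm{Bin}(n,\mu(F))$. Taking expectations bounds the required probability by $\exp\{-n\mu(F)(1-e^{-a}-a/2)\}$. Finally, $1-e^{-a}\ge3a/4$. ∎

**Proposition 7.** Let $d\ge2$ and assume (D). Suppose that $r=2^{-J}$, with $J\ge0$ an integer, satisfies
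$$nr^d\ge1,\qquad nr^d\Delta^2\ge16\log\frac{2^{d+1}}{\alpha r^{2d}} .$$
Then for each $t>0$, with probability at least $1-e^{-t}$,
$$\mu(U_\Delta\setminus\hat A)\le C(d,K)\,r+32t/\kappa .$$

*Proof.* Say that a cube $Q$ *straddles* an upper set $V$ if $Q^-\notin V$ and $Q^+\in V$. At most one cube on each diagonal straddles $V$.

Start with the unit cubes in (D). Recursively split into its $2^d$ dyadic children every cube of side greater than $r$ that straddles $U_\Delta$ or $\hat A$. Because $d\ge2$, the number of cubes split is at most
$$2Kd\sum_{j<J}2^{j(d-1)}\le2Kd\,r^{1-d}.$$
The resulting forest therefore has at most $W=2^{d+2}Kd\,r^{1-d}$ nodes.

Leaves of side $r$, together with leaves of mass below $r^d$, contribute at most $KWr^d$ to $\mu(U_\Delta\setminus\hat A)$. Let $\mathcal F$ be the family of all other leaves that meet $U_\Delta\setminus\hat A$.

A cube $Q\in\mathcal F$ has $Q^+\in U_\Delta$ and $Q^-\notin\hat A$, and it straddles neither set. Hence $Q^-\in U_\Delta$ and $Q^+\notin\hat A$. Since $|Q|$ and $\mu(Q)$ are at least $r^d$, the cube $Q$ is heavy and does not pass.

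The family $\mathcal F$ is determined by listing the nodes in breadth-first order and labelling each as split, in $\mathcal F$, or neither. It thus has at most $3^{W+1}$ possible values. By Lemma 6 and a union bound, with probability at least $1-e^{-t}$,
$$\mu\Big(\bigcup\mathcal F\Big)\le32\{(W+1)\log3+t\}/\kappa .$$
The result follows because $1/\kappa\le r^d$ and $Wr^d=2^{d+2}Kd\,r$. ∎

*Proof of Theorem 1(a) for $d\ge2$.* Let $C_1=C_1(d)$ be large. We may assume that $C_1\rho(\delta)\le1$. Choose a dyadic $r\le1$ in $[C_1\rho(\delta),2C_1\rho(\delta))$, and put $\Delta=\lambda r^\gamma$ and $t=\log(1/\delta)$. Then
$$nr^d\ge1,\qquad nr^d\Delta^2=Nr^b\ge C_1\ell_d,\qquad r^{-d}\le r^{-b}\le N.$$
So Proposition 7 applies. Moreover,
$$t/\kappa\le t/n+t/(Nr^{2\gamma})\le2r.$$
Adding the bound (M) proves the tail inequality.

If $N<1$ then $\rho>1$, and the expectation bound is trivial. Otherwise, integrating the quantile function gives
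$$\mathbb ER\le C\int_0^1\rho(\delta/4)\,d\delta\le C(\rho+3N^{-1/(2\gamma+1)}+3/n)\le7C\rho .\qquad∎$$

## 4. The upper bound for $d=1$

Sort the covariates as $X_{(1)}\le\dots\le X_{(n)}$, breaking ties by index, and let $Y_{(i)}$ be the corresponding responses. Put
$$\xi_0=1\wedge(\ell_1/N)^{1/b},\qquad j_0=\lfloor\log_2(n\xi_0/2)\rfloor,\qquad w_j=\tfrac14(1+|j-j_0|)^{-2}.$$
Index $i$ *passes* if, for some $j\ge0$ with $2^j\le i$,
$$\sum_{l=i-2^j+1}^{i}Y_{(l)}\ge\sqrt{2^{j+1}\log\frac1{\alpha w_j}} .$$
Let $\hat\imath$ be the smallest index such that all $i\ge\hat\imath$ pass, and output $[X_{(\hat\imath)},\infty)$. If index $n$ fails, output $\emptyset$.

An error forces the largest index with $\eta(X_{(i)})<0$ to pass. Given the covariates, this has probability at most $\alpha\sum_jw_j\le\alpha$. The procedure is therefore valid.

Let $\xi=C_1\rho(\delta)$ with $C_1$ a large absolute constant. We may assume that $\xi\le1$. Put $\Delta=\lambda\xi^\gamma$, $J=\lfloor\log_2(n\xi/2)\rfloor\ge0$ and $y=\xi/\xi_0\ge C_1$. Then
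$$2^J\Delta^2\ge N\xi^b/4\ge y\ell_1/4,\qquad 1/w_J\le4(2+\log_2y)^2.$$
Hence, for $C_1$ large,
$$2^j\Delta^2\ge8\log\frac1{\alpha w_j} \tag{4}$$
holds at $j=J$. It then holds for all $j\ge J$, because $w_{j+1}\ge w_j/4\ge w_j^2$.

Condition on the covariates. Let $i_1$ of them lie outside $U_\Delta$, and let $Z_s$ be the sum of the noise variables at positions $i_1+1,\dots,i_1+s$. Suppose that index $i_1+s$ fails, where $2^j\le s<2^{j+1}$ and $j\ge J$. By (4), $Z_s-Z_{s-2^j}<-2^j\Delta/2$. Thus $\max_{s'<2^{j+1}}|Z_{s'}|>2^j\Delta/4$.

By the sub-Gaussian maximal inequality, this last event has probability at most $2e^{-2^j\Delta^2/64}$. Summing over $j\ge J$ shows that all indices $i\ge i_1+2^J$ pass, except with probability at most $4e^{-N\xi^b/256}\le\delta/2$.

If $\mu(U_\Delta)\le\xi$, then (M) already gives $R\le(K+1)\xi$. Otherwise let
$$x^*=\inf\{x:\mu(U_\Delta\cap(-\infty,x])\ge\xi\}.$$
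By Chernoff's inequality, $U_\Delta\cap(-\infty,x^*]$ contains at least $n\xi/2\ge2^J$ observations, except with probability at most $e^{-n\xi/8}\le\delta/2$. Outside the two exceptional events, $[x^*,\infty)\subseteq\hat A$, so $R\le(K+1)\xi$. The expectation bound follows as in Section 3. This completes the proof of Theorem 1(a). ∎

## 5. Lower bounds

All models in this section have standard Gaussian noise. Unless stated otherwise, the design is uniform on $[0,1]^d$, which satisfies the first condition in (1).

**Lemma 8.** Draw at random a model from a class over which $\hat A$ is valid, together with sets $H_j$ and bits $\omega_j$. Assume that $\omega_j=0$ implies $H_j\cap U_0=\emptyset$. Suppose that, given the data, the auxiliary randomness and the sets, the bits are independent and $\omega_j=0$ has probability $\pi_j$. Then for $p,k>0$,
$$\mathbb P\big(\#\{j:\pi_j\ge p,\ \hat A\cap H_j\ne\emptyset\}\ge k\big)\le\alpha\Big(1+\frac1{pk}\Big).$$

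*Proof.* On this event, the conditional probability of a Type I error is at least $1-e^{-pk}\ge pk/(1+pk)$. The unconditional probability is at most $\alpha$. ∎

### Proof of Theorem 1(b)

It suffices to find, for each of the four terms $\rho'$ of $\rho(\delta)$, a model with $\mathbb P\{R\ge c(1\wedge\rho')\}>\delta$. The expectation bound then follows from the case $\delta=1/4$.

**The two terms of $\rho$ when $d\ge2$.** For a large $C_2=C_2(d)$, take either
$$q=\lceil C_2n^{1/d}\rceil\quad\text{or}\quad q=\big\lceil C_2\max\{1,(N/\ell_d)^{1/b}\}\big\rceil.$$
Let $k(x)=\sum_i\lfloor qx_i\rfloor$. Some level $\{k=s\}$ contains $M\ge q^{d-1}/d$ cubes $H_1,\dots,H_M$ of the grid of mesh $1/q$ in $[0,1)^d$. For $C_2$ large, $M\ge\sqrt q\ge10^4$.

Let $\Delta=\lambda q^{-\gamma}$, and let the $\omega_j$ be independent fair bits. Define $\eta=\lambda$ on $\{k>s\}$, $\eta=\Delta$ on each $H_j$ with $\omega_j=1$, and $\eta=-\Delta$ elsewhere. This function is increasing, since comparable points with the same value of $k$ lie in the same cube. For $x\in U_0$, the growth condition holds for $r\le1/q$ because $\eta(x)\ge\Delta$. It holds for $r>1/q$ because $k(x+r\mathbf 1)>s$. So the model lies in $\mathcal P$.

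Given the data, the bits are independent, with
$$\pi_j=(1+e^{L_j})^{-1},\qquad L_j=2\Delta\sum_{X_i\in H_j}Y_i .$$
Put $T=\sqrt{M/\alpha}$, and call $j$ *decided* if $L_j>\log T$. We claim that each $j$ is decided with probability at most $1/100$.

For the first choice of $q$, a decided cube contains an observation. This has probability at most $nq^{-d}\le C_2^{-d}$.

For the second choice, $\mathbb E|L_j|\le2u+2\sqrt u$, where $u=Nq^{-b}\le C_2^{-b}\ell_d$. From $N\le q^b\ell_d$ and $\log\ell_d\le\ell_d/2$ we get
$$\ell_d\le2b\log(q/\alpha)\le8b\log T.$$
Hence $u\le(8/C_2)\log T$. Since $\log T\ge1$, Markov's inequality proves the claim.

Now consider three events.

- At least $M/8$ indices are decided. This has probability at most $0.08$, by Markov's inequality.
- Fewer than $3M/8$ bits equal 1. This has probability at most $16/M$, by Chebyshev's inequality.
- $\hat A$ meets at least $M/8$ undecided cubes. By Lemma 8 with $p=1/(2T)$, this has probability at most $\alpha+16\sqrt{\alpha/M}\le0.33$.

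With probability greater than $1/2$, none of them occurs. In that case $\hat A$ misses at least $M/8$ cubes contained in $U_0$, so $R\ge1/(8dq)$. The same probability bound then holds for some fixed value of the bits. The two choices of $q$ give the two terms of $\rho$.

**The terms with exponent $1/(2\gamma+1)$, for all $d$.** We use a consequence of the data-processing inequality. If $P(E)\ge3/4$ and $P'(E)\le\varepsilon\le1/4$, then
$$\mathrm{KL}(P,P')\ge\tfrac34\log(1/\varepsilon)-\log2\ge\tfrac14\log(1/\varepsilon). \tag{5}$$

For $h\in(0,1)$, let $H=\{0\le x_1<h\}$. Define $\eta_\pm$ to equal $-\lambda$ on $\{x_1<0\}$, $\pm\lambda h^\gamma$ on $H$, and $\lambda$ on $\{x_1\ge h\}$. Both models lie in $\mathcal P$. The divergence between their $n$-sample laws is $2Nh^{2\gamma+1}$ in either direction. The event $E=\{\hat A\cap H=\emptyset\}$ has $\mathbb P_-(E)\ge3/4$, and under $\eta_+$ it implies $R\ge h$.

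Take $h=\frac19\{1\wedge(\log(1/\varepsilon)/N)^{1/(2\gamma+1)}\}$, so that the divergence is less than $\frac14\log(1/\varepsilon)$. With $\varepsilon=\delta$, inequality (5) forces $\mathbb P_+(E)>\delta$. With $\varepsilon=\alpha$, applying (5) to $E^c$ forces $\mathbb P_+(E)>1/4$. The latter gives the first term of $\rho$ when $d=1$.

**The term $\log(1/\delta)/n$.** Take $h=\frac14(1-1/\theta)\{1\wedge\log(1/\delta)/n\}$. The model with regression function $\eta_-$ and design uniform on $[h,1]\times[0,1]^{d-1}$ lies in $\mathcal P$. Its sample law is $\mathbb P_+$ conditioned on no observation falling in $H$. By validity,
$$\mathbb P_+(E)\ge\tfrac34(1-h)^n\ge\tfrac34\sqrt\delta>\delta.$$
This also covers the term $1/n$ when $d=1$. ∎

### Proof of Theorem 3

Let $h(\gamma)=\{\log\log N/(32N)\}^{1/(2\gamma+1)}$ and $m=\lceil\sqrt{\log N}\rceil$. The quantity $\log\{h(\gamma_+)/h(\gamma_-)\}$ has order $\log N$. So for large $n$ we can choose $\gamma_1,\dots,\gamma_m\in[\gamma_-,\gamma_+]$ such that $h_k=h(\gamma_k)$ satisfies $h_{k+1}/h_k\le(\log N)^{-2}$.

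Put $\Delta_k=\lambda h_k^{\gamma_k}$ and $\beta=\min_k\Delta_k$. Let $\eta_0\equiv-\beta$. This model belongs to every class, so $\mathbb P_0(\hat A=\emptyset)\ge3/4$. Let $\eta_k$ equal $-\beta$ below $1-h_k$, $\Delta_k$ on $[1-h_k,1)$, and $\lambda$ on $[1,\infty)$. This model belongs to $\mathcal P(\theta,\gamma_k,\lambda)$.

For large $n$ we have $a_k:=\Delta_k+\beta\le2\Delta_k\le1$. The likelihood ratios $\Lambda_k=d\mathbb P_k/d\mathbb P_0$ therefore satisfy, for $k\le l$,
$$\mathbb E_0\Lambda_k\Lambda_l=\{1+h_l(e^{a_ka_l}-1)\}^n\le e^{2nh_la_ka_l}\le\exp\Big(\tfrac14\sqrt{h_l/h_k}\,\log\log N\Big).$$
The diagonal terms are at most $(\log N)^{1/4}=o(m)$, and the others are $1+o(1)$. Hence $m^{-1}\sum_k\mathbb P_k$ has vanishing $\chi^2$-divergence from $\mathbb P_0$. For some $k$, therefore, $\mathbb P_k(\hat A=\emptyset)\ge1/2$, and $\mathbb E_kR\ge h_k/2$. ∎

## 6. The exact constant: proof of Theorem 2

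Define
$$\ell=\frac{d-1}{b}\log n,\qquad g=\frac{\Gamma(2\gamma+1)}{\Gamma(b+1)},\qquad h=\Big(\frac{2\ell}{Ng}\Big)^{1/b}.$$
We must show that the minimax regret is $\{(1-\alpha)\mathsf C_{d,\gamma}+o(1)\}h$. Note that $h^{-(d-1)}=e^{(1+o(1))\ell}$, and that the coordinates $x=\bar y+t\mathbf 1$ have Jacobian 1. For $w>0$ and $\nu\succeq0$, the beta integral gives
$$\int_{v\succeq0}(w-\nu\cdot v)_+^{2\gamma}\,dv=\frac{g\,w^b}{\prod_i\nu_i}, \tag{6}$$
where both sides are infinite if some $\nu_i=0$.

### 6.1 Lower bound

The idea is to remove a sparse random family of small corners from a given superlevel set. Each removal has divergence just below $\ell$.

Fix $\epsilon\in(0,1-\alpha)$ and $\varphi\in\Phi$ for which the integral $I$ in the definition of $\mathsf C_{d,\gamma}$ is positive. The gradient of a Lipschitz function vanishes almost everywhere on each level set. So, almost everywhere on the set where a coordinate of $z_\varphi$ equals 0 or 1, $\nu$ is a standard basis vector and $\psi_\varphi=0$.

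By Egorov's theorem, there is therefore a compact set $\mathcal K$ with $\int_{\mathcal K}\psi_\varphi\ge(1-\epsilon)I$ on which:

- $z_\varphi(y)\in(0,1)^d$;
- $\min_i\nu_i(y)\ge\nu_0$ for some $\nu_0>0$;
- $\varphi(\bar y-v)=\varphi(\bar y)-\nu(y)\cdot v+o(\|v\|_\infty)$, uniformly in $y$, as $v\to0$.

For large $n$, the set
$$E=\{z_\varphi(y)+t\mathbf 1:\ y\in\mathcal K,\ 0\le t\le(1-\epsilon)h\psi_\varphi(y)\}$$
lies in $[0,1]^d$, and $|E|\ge(1-\epsilon)^2Ih$.

For $x\in E$, let $V_x=\{x'\preceq x:\varphi(x')\ge0\}$. The expansion shows that $\varphi(x-v)<0$ when $v\succeq0$ and $\|v\|_\infty=2h/\nu_0$. By monotonicity, $V_x$ lies within distance $2h/\nu_0$ of $x$. By the expansion, (6) and $b>2$, for large $n$ and all $x\in E$,
$$\int_{V_x}\varphi^{2\gamma}\le(1-\epsilon)^2gh^b. \tag{7}$$

Partition $\mathbb R^{d-1}$ into cubes of side $h\log n$, and trim a margin of width $6h/\nu_0$ from each. Let $E_j$ be the part of $E$ whose $y$-coordinate lies in the $j$th trimmed cube, keeping only parts of positive volume. Then
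$$\sum_j|E_j|=(1+o(1))|E|,\qquad |E_j|\le h^d\log^{d-1}n.$$
Sets $V_x$ arising from different $E_j$ are disjoint.

Independently, draw $x_j$ uniformly from $E_j$ and bits $\omega_j$ with $\mathbb P(\omega_j=0)=\epsilon$. Put $\eta=\lambda\varphi^\gamma$ on the upper set
$$\{\varphi\ge0\}\setminus\bigcup_{j:\,\omega_j=0}V_{x_j},$$
and $\eta=-1/n$ elsewhere. With Gaussian noise, this model lies in $\mathcal P_{\rm unif}$.

Given the points $x_j$, the likelihood factorises over $j$. Let $L_j$ be the log-likelihood ratio of $\omega_j=1$ against $\omega_j=0$. Given also the covariates and the bits, $L_j\sim\mathcal N(\pm I_j,2I_j)$, where
$$I_j=\tfrac12\sum_{X_i\in V_{x_j}}\big(\lambda\varphi(X_i)^\gamma+1/n\big)^2.$$
For fixed $x_j$ and large $n$, (7) gives $\mathbb EI_j\le(1-\epsilon)\ell$. The summands are at most 1, so $\operatorname{Var}I_j\le\ell$. Chebyshev's inequality now shows that, uniformly in $j$,
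$$\mathbb P\{L_j>(1-\epsilon/2)\ell\}=O(1/\ell).$$
Outside this event, $\pi_j\ge p:=\epsilon e^{-(1-\epsilon/2)\ell}$.

Apply Lemma 8 with $H_j=\{x_j\}$ and $k=e^{(1-\epsilon/4)\ell}$. Since $pk\to\infty$ and $k\max_j|E_j|=o(h)$, we obtain
$$\sum_j|E_j|\,\mathbb P(x_j\in\hat A)\le(\alpha+o(1))|E| .$$
Given $\omega_j=1$, we have $E_j\subseteq U_0$, and $x_j$ is independent of $\hat A$. The regret averaged over the random model is thus at least
$$\sum_j|E_j|\,\mathbb P(\omega_j=1,\ x_j\notin\hat A)\ge(1-\epsilon-\alpha-o(1))|E| .$$
Letting $\epsilon\downarrow0$ and taking the supremum over $\varphi$ proves the lower bound.

### 6.2 A procedure

Fix $\epsilon\in(0,1)$. Put
$$q=\lceil(\log\log n)/h\rceil,\qquad s=1/q,\qquad m=\lceil(\log\log n)^2\rceil.$$
Then $s=o(h)$, $ms/h\to\infty$ and $m^d=o(\ell)$.

For each cube $Q$ of the grid of mesh $s$, let $Z_Q=n_Q^{-1/2}\sum_{X_i\in Q}Y_i$, with $Z_Q=0$ if $n_Q=0$. For a lattice point $x\in[0,1]^d$, put
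$$T(x)=\sum_{Q\subseteq x-(0,ms]^d}(Z_Q)_+^2 .$$
Say that $x$ *passes* if $T(x)\ge2(1+\epsilon)\ell$. *Accept* $x$ if it passes and so do all higher lattice points of $[0,1]^d$ on its diagonal. Let $\hat A_0$ be the set of points lying above an accepted point.

Under any model in $\mathcal P_{\rm Mon}$, an error forces the highest lattice point with $\eta<0$ on some diagonal to pass. For this point, given the covariates, the variables $(Z_Q)_+^2/2$ are independent and stochastically smaller than standard exponentials. Chernoff's bound with $\vartheta=(1+\epsilon/2)/(1+\epsilon)$ bounds the total error probability by
$$\alpha_n=d(q+1)^{d-1}(1-\vartheta)^{-m^d}e^{-(1+\epsilon/2)\ell}\longrightarrow0 .$$

For large $n$, output $\mathbb R^d$ with probability $\alpha-\alpha_n$, independently of the data, and output $\hat A_0$ otherwise. This procedure is valid over $\mathcal P_{\rm Mon}$. Since $\epsilon$ is arbitrary, it remains to prove
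$$\sup_{\mathcal P_{\rm unif}}\mathbb ER(\hat A_0)\le\{(1+\epsilon)^{3/b}\mathsf C_{d,\gamma}+o(1)\}h. \tag{8}$$

### 6.3 Reduction to a deterministic set

All estimates in this step are uniform over $\mathcal P_{\rm unif}$. We may assume that $U_0$ meets $[0,1]^d$. Define
$$\varphi(x)=\sup_{z\in U_0\cap[0,1]^d}\min_i(x_i-z_i).$$
Then $\varphi\in\Phi$, $|\varphi(0)|\le1$, and $\varphi\ge0$ on $U_0\cap[0,1]^d$. If $x\preceq\mathbf 1$ and $\varphi(x)>0$, then $x\in[0,1]^d$ and, by (1), $\eta(x)\ge\lambda\varphi(x)^\gamma$. Put
$$G(x)=\int_{[0,ms]^d}\big(\varphi(x-v)-2s\big)_+^{2\gamma}dv,$$
$$E_n=\{x\in[0,1]^d:\ \varphi(x)\ge0,\ G(x)\le(1+\epsilon)^3gh^b\}.$$

The quantity $ns^d$ exceeds a fixed positive power of $n$. So, except with probability $o(1/n)$, every grid cube in $[0,1)^d$ contains at least $ns^d/(1+\epsilon)$ observations. Condition on covariates with this property.

Let $x\in[0,1]^d$, and let $x'\succeq s\lfloor x/s\rfloor$ be a lattice point in $[0,1]^d$. The cube containing $x'-v$ has its lowest corner above $x-v-2s\mathbf 1$. Summing over the cubes in $T(x')$ therefore gives
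$$\sum_Q(\mathbb EZ_Q)_+^2\ge\frac N{1+\epsilon}\sum_Qs^d\varphi(Q^-)_+^{2\gamma}\ge\frac{NG(x)}{1+\epsilon}.$$
Let $\zeta$ be the vector of the centred $Z_Q$. Its coordinates are independent and sub-Gaussian with parameter 1, so $\mathbb Ee^{\zeta_Q^2/4}\le\sqrt2$. Thus
$$\sqrt{T(x')}\ge\sqrt{NG(x)/(1+\epsilon)}-\|\zeta\|_2,\qquad \mathbb P(\|\zeta\|_2\ge u)\le2^{m^d/2}e^{-u^2/4}.$$

Since $Ngh^b=2\ell$, this has two consequences for large $n$.

1. If $G(x)>(1+\epsilon)^3gh^b$, each such $x'$ fails with probability at most $n^{-c}$, for a fixed $c>0$.
2. If $\varphi(x)\ge C_3h$ with $C_3>2$, integration over $[0,h]^d$ gives $G(x)\ge(C_3-2)^{2\gamma}h^b$. For a large constant $C_3$, it follows that $E_n\subseteq\{\varphi<C_3h\}$, and that lattice points with $\varphi\ge C_3h$ fail with probability at most $n^{-2}$.

Take $x\in(U_0\cap[0,1]^d)\setminus E_n$. On the diagonal from $s\lfloor x/s\rfloor$ upwards, at most $C_3h/s+2=O(\log\log n)$ lattice points have $\varphi<C_3h$. There are at most $q+1\le n$ lattice points in all. Hence $\mathbb P(x\notin\hat A_0)=o(1)$, and this probability is $O(1/n)$ if $\varphi(x)\ge(C_3+1)h$. The strip $\{0\le\varphi<(C_3+1)h\}\cap[0,1]^d$ has volume $O(h)$. Consequently,
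$$\mathbb ER(\hat A_0)\le|E_n|+o(h). \tag{9}$$

### 6.4 The volume of $E_n$

The boundary of $U_0$ may oscillate at scale $h$. A convexity argument shows that this cannot increase the constant.

Take any sequence of models, with associated functions $\varphi_n$. Let $hw_n(y)$ be the length of $\{t:\bar y+t\mathbf 1\in E_n\}$. Then $0\le w_n\le C_3$, the function $w_n$ vanishes outside $D=[-1,1]^{d-1}$, and $|E_n|=h\int_D w_n$. Pass to a subsequence along which $\int_D w_n$ tends to its limit superior, $\varphi_n\to\varphi\in\Phi$ locally uniformly, and $w_n\to w$ weakly in $L^2(D)$.

For $v\succeq0$, define
$$D_n(y,v)=\frac{\varphi_n(\bar y)-\varphi_n(\bar y-hv)}h\in[0,\|v\|_\infty].$$
For fixed $v$, these functions converge weakly to $\nu(y)\cdot v$, where $\nu$ is the gradient of the limit $\varphi$. To see this, put $f_n(y)=\varphi_n(\bar y)$ and $u=(v_i-v_d)_{i<d}$. Then
$$D_n(y,v)=v_d+\frac{f_n(y)-f_n(y-hu)}h.$$
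Transferring the difference quotient to a smooth test function gives the distributional limit $v_d+\sum_{i<d}u_i\nu_i=\nu\cdot v$. Uniform boundedness upgrades this to weak convergence in $L^2(D)$.

If $w_n(y)>0$, the highest point $x$ of $E_n$ on the corresponding line has $\varphi_n(x)\ge hw_n(y)$. The bound on $G(x)$ gives
$$\int_{[0,ms/h]^d}\big(w_n(y)-D_n(y,v)-2s/h\big)_+^{2\gamma}dv\le(1+\epsilon)^3g.$$
This also holds trivially if $w_n(y)=0$.

Fix $L$, and let $F_L=\{v\in[0,L]^d:\min_iv_i=0\}$, equipped with surface measure $dS$. Lebesgue measure on $F_L+[0,C_3]\mathbf 1$ is $dS\,dt$, and $D_n(y,v+t\mathbf 1)=D_n(y,v)+t$. Integrating in $t$ gives, for large $n$,
$$\frac1{2\gamma+1}\int_{F_L}\big(w_n(y)-D_n(y,v)-2s/h\big)_+^{2\gamma+1}dS(v)\le(1+\epsilon)^3g .$$

Integrate this over $y$ in an arbitrary Borel subset of $D$. The function $a\mapsto a_+^{2\gamma+1}$ is convex, so for each $v$ the integral in $y$ is weakly lower semicontinuous. Fatou's lemma in $v$ then yields, for almost every $y$,
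$$\frac1{2\gamma+1}\int_{F_L}\big(w(y)-\nu(y)\cdot v\big)_+^{2\gamma+1}dS(v)\le(1+\epsilon)^3g .$$
As $L\to\infty$, the left side tends to the integral in (6). Hence $w\le(1+\epsilon)^{3/b}\psi_\varphi$ almost everywhere.

Finally, points of $E_n$ on the line through $\bar y$ lie within $C_3h$ of $z_{\varphi_n}(y)$, which tends to $z_\varphi(y)$. If $z_\varphi(y)\notin[0,1]^d$, then $w_n(y)=0$ eventually. So $w=0$ almost everywhere on that set, and
$$\int_D w\le(1+\epsilon)^{3/b}\mathsf C_{d,\gamma}.$$
Together with (9), this proves (8) and Theorem 2. ∎

## 7. Proof of Theorem 4

**(a)** We show that, for every $x\in[0,1]^d$,
$$\mathbb P(x\in\tilde A)\ge7/8\quad\Longrightarrow\quad\mathbb P(x\notin\hat A)\le1/n. \tag{10}$$
This implies $\mathbb P(x\notin\hat A)\le8\,\mathbb P(x\notin\tilde A)+1/n$ for all such $x$. Integration over $U_0$ then proves (a).

Assume the left side of (10). For $z\in[0,x]$, put $v(z)=\prod_i(x_i-z_i)$. Let
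$$\varepsilon=32\cdot4^d\theta\,\frac{\log n}n,\qquad \Theta=\{z\in[0,x]:v(z)<\varepsilon\}.$$
For $c$ small, $n_0\ge1$ forces $\varepsilon<1$. Then
$$|\Theta|\le\varepsilon\sum_{k<d}\frac{\log^k(1/\varepsilon)}{k!}\le d\,\varepsilon\log^{d-1}n,$$
so $n_0\mu(\Theta)\le1/8$ for $c$ small.

Let $F$ be the event that $x\in\tilde A$ and none of the $n_0$ covariates lies in $\Theta$. Then $\mathbb P(F)\ge3/4$. For $\beta>0$, replace $\eta$ by $\eta\wedge(-\beta)$ on $\{z\preceq x\}$. The new function is increasing and negative at $x$, so under it $F$ has probability at most $\alpha$.

The event $F$ does not depend on responses whose covariates lie in $\Theta$. Apply (5) to the data with those responses deleted, and let $\beta\downarrow0$. This gives
$$n_0\int_{[0,x]\setminus\Theta}\eta_+^2\,d\mu\ge\tfrac12\log(1/\alpha).$$
On $[0,x]\setminus\Theta$ every $x_i-z_i$ lies in $[\varepsilon,1]$, so the integral of $1/v$ over this set is at most $\log^dn$. Hence some $z\in[0,x]$ satisfies
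$$v(z)\ge\varepsilon,\qquad v(z)\eta(z)_+^2\ge\frac{\log(1/\alpha)}{4\theta n_0\log^dn}\ge\frac{\log(1/\alpha)\log n}{4\theta cn}.$$

The rectangle $[z,x]$ contains the closure of a box $B$ with $|B|\ge4^{-d}v(z)$. Put $\Delta=\eta(z)>0$. For $c$ small,
$$n\mu(B)\ge32\log n,\qquad n\mu(B)\Delta^2\ge16\log(2^{d+1}n^2/\alpha).$$
So $B$ is heavy and $\kappa\mu(B)\ge32\log n$. By Lemma 6, $B$ passes with probability at least $1-1/n$. Since $B^+\preceq x$, this proves (10).

**(b)** Relabel so that the relevant coordinates come first, and identify each $U_t$ with its base in $\mathbb R^{d_0}$. For $j\in\{1,2,\dots\}^{d-d_0}$, put
$$D_j=\prod_i[0,2^{-j_i}),\qquad D_j'=\prod_i[2^{-j_i},2^{1-j_i}),\qquad v_j=|D_j|=|D_j'|.$$
If $d_0=d$, there is a single empty index $j$, with $v_j=1$. The slabs $[0,1)^{d_0}\times D_j'$ partition the unit cube up to a null set. For a large constant $C_4$, let
$$r_j=C_4\Big(\frac{\log(n/\alpha)}{nv_j}\Big)^{1/(2\gamma+d_0)}.$$
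We claim that the expected regret in slab $j$ is $O(v_jr_j)$. This is trivial if $r_j>1$.

Otherwise, choose a dyadic $r\le1$ in $[r_j,2r_j)$ and put $\Delta=\lambda r^\gamma$. By (M) and the density bounds, $U_0\setminus U_\Delta$ has mass at most $\theta^2Krv_j$ in the slab.

The grid of mesh $r$ in $[0,1)^{d_0}$ has at most $d_0r^{1-d_0}$ diagonals. On each, at most one cube straddles $U_\Delta$. Let $Q_1,Q_2,\dots$ be the cubes on that diagonal contained in $U_\Delta$, in increasing order. For $C_4$ large, the sets $Q_i\times D_j$ are disjoint heavy boxes with $\kappa\mu(Q_i\times D_j)\ge32$.

If one of the first $i-1$ of these boxes passes, then $Q_i\times D_j'\subseteq\hat A$. By Lemma 6, this inclusion fails with probability at most $e^{-(i-1)}$. Each diagonal therefore contributes expected regret at most $3\theta r^{d_0}v_j$ within $U_\Delta$, which proves the claim.

Summing over $j$ completes the proof, because $\sum_jv_j^{\,1-1/(2\gamma+d_0)}<\infty$. ∎
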